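# Cellular viscous shock waves far from onset

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that transverse instability of a planar viscous shock in a periodic channel forces the existence of a nonplanar traveling shock with the same end states in the same channel. The equations are those of two-dimensional barotropic gas dynamics and magnetohydrodynamics (MHD), with physical viscosity. The shock strength, the channel width and the distance from the onset of instability are arbitrary. The only spectral assumption is that some transverse mode grows and none is exactly neutral. The waves are weak solutions with bounded density and Hölder continuous velocity and magnetic field. The proof combines an $S^1$-equivariant degree argument with a priori estimates, derived from the jump in energy flux, that are uniform in the unknown transverse speed.

## 1. Introduction

This paper concerns the nonlinear consequences of transverse, or cellular, instability of a viscous shock. The question has so far been studied by local bifurcation theory. Texier and Zumbrun [TZ1] obtained transverse Hopf bifurcation for strictly parabolic systems, and Monteiro [M] constructed steady and traveling nonplanar waves in that setting. For one space dimension, see [SS, TZ2]. Pogan, Yao and Zumbrun [PYZ] established $O(2)$ Hopf bifurcation for hyperbolic–parabolic systems such as thermoviscoelasticity. Their Lagrangian method excludes gas dynamics and MHD, which they left open. All of these results give waves close to the planar one, for parameters close to a nondegenerate eigenvalue crossing.

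One expects much more. Barker, Monteiro and Zumbrun [BMZ] found slow MHD shocks to be unstable over most of their parameter range, and suggested that such shocks typically propagate as nonplanar traveling waves. They list even the local existence of these waves, for physical viscosity, as an open problem.

We show that nonplanar traveling waves exist *throughout* the unstable region, except possibly at parameters with a neutral mode. There are three difficulties.

1. Large solutions must be estimated on an unbounded domain.
2. Their speed along the front is unknown and might tend to infinity.
3. Approximate solutions converge only in weak norms, and must be kept from collapsing onto the planar shock.

The time evolution is never differentiated, so the loss of derivatives met in [PYZ] does not arise.

**Notation.** Let $\Omega=\mathbb R\times(\mathbb R/L\mathbb Z)$, with coordinates $(x,y)$, and let $\Xi=\{2\pi k/L:k\ge1\}$. We write $\langle f\rangle$ for the mean in $y$, and $\tilde f=f-\langle f\rangle$. A function is *planar* if it is independent of $y$. Set
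$$Q_s=\{s<x<s+1\},\qquad \|f\|_{q,ul}=\sup_s\|f\|_{L^q(Q_s)}.$$
Unmarked integrals are over $\Omega$, and $\|\cdot\|$ is the $L^2$ norm. Finally, $u\times B=u_1B_2-u_2B_1$, $\nabla^\perp=(-\partial_y,\partial_x)$, $\operatorname{curl}=\nabla^\perp\cdot$, and $\operatorname{div}(J\otimes u)=\sum_k\partial_k(J_ku)$.

### 1.1. Equations and assumptions

Consider
$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u-M(B))+\nabla p(\rho)=\mathcal Du:=\mu\Delta u+(\nu-\mu)\nabla\operatorname{div}u,\\
&B_t+\nabla^\perp(u\times B)=\kappa\Delta B,\qquad\operatorname{div}B=0,
\end{aligned}\tag{1.1}
$$
where $M(B)=B\otimes B-\frac12|B|^2\mathrm{Id}$, $\nu\ge\mu>0$ and $\kappa>0$. Gas dynamics is the case $B=0$. Write $U=(\rho,u,B)$.

**(H0)** The pressure satisfies $p\in C^1[0,\infty)\cap C^\infty(0,\infty)$, $p(0)=0$, and $p'>0$ on $(0,\infty)$. For some $\gamma>1$, $C^{-1}\rho^{\gamma-1}\le p'(\rho)\le C\rho^{\gamma-1}$ when $\rho\ge1$.

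Put $P(\rho)=\rho\int_1^\rho p(s)s^{-2}ds$ and $h=P'$, so that $h'=p'/\rho$. A standing planar shock satisfies $\rho u_1=m>0$, $B_1=b$, and
$$
(\nu u_1',\mu u_2')=mu+p(\rho)e_1-M(B)e_1-I,\qquad \kappa B_2'=u\times B-E,\tag{1.2}
$$
with constants $m,b,E\in\mathbb R$ and $I\in\mathbb R^2$. This is an ODE for $W=(u_1,u_2,B_2)$ in $\{u_1>0\}$. The energy flux of a rest point is $\mathcal E=m(h(\rho)+\frac12|u|^2)+EB_2$. We fix two rest points $U_\pm$, with $\rho_+\neq\rho_-$ and energy fluxes $\mathcal E_\pm$, and assume:

**(H1)** Both are hyperbolic, and the unstable dimension at $U_-$ exceeds that at $U_+$ by one. Exactly one orbit $\bar U$ runs from $U_-$ to $U_+$. It is transversal: the decaying solutions of its variational equation are the multiples of $\bar W'$.

**(H2)** No other rest point has energy flux between $\mathcal E_+$ and $\mathcal E_-$, endpoints included.

These conditions concern only the profile ODE. In Section 7 we verify them for $p=a\rho^\gamma$ and all gas-dynamical shocks and all fast and slow parallel MHD shocks, of any amplitude. *Parallel* means that $\bar u_2=\bar B_2=0$.

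Let $\mathcal L_\xi$ be the linearization of (1.1) about $\bar U$ on perturbations $e^{i\xi y}V(x)$, with $V\in L^2(\mathbb R)$ and divergence-free magnetic part.

### 1.2. Statement of the main results

**Definition 1.1.** A *cellular shock* of period $L$ and transverse speed $c$ is a nonplanar distributional solution $U(x,y-ct)$ of (1.1) on $\Omega$ such that:

- $0\le\rho\in L^\infty$ and $\nabla u,\nabla B\in L^2(\Omega)$;
- $u$ and $B$ are uniformly locally in $W^{1,q}$ for every $q<\infty$;
- $(u,B)\to(u_\pm,B_\pm)$ uniformly as $x\to\pm\infty$, and $\|\rho-\rho_\pm\|_{L^1(Q_s)}\to0$ as $s\to\pm\infty$.

**Theorem 1.2.** *Assume (H0)–(H2) and let $L>0$. Suppose that $\mathcal L_\xi$ has an eigenvalue with positive real part for some $\xi\in\Xi$, and that no $\mathcal L_\xi$ with $\xi\in\Xi$ has an eigenvalue on $i\mathbb R$. Then there is a cellular shock of period $L$.*

For real instabilities of parallel shocks, one can also prescribe the speed and the symmetry.

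**Theorem 1.3.** *Assume (H0)–(H2), with $\bar U$ parallel. Suppose that the operators $\mathcal L_\xi$, $\xi\in\Xi$, have in total an odd number of positive real eigenvalues, counted with algebraic multiplicity, and that none has the eigenvalue $0$. Then there is a cellular shock of period $L$ with $c=0$, in which $\rho,u_1,B_1$ are even in $y$ and $u_2,B_2$ are odd. The condition on the eigenvalue $0$ excludes only a discrete set of widths $L$.*

In wide channels no nondegeneracy condition is needed.

**Corollary 1.4.** *Assume (H0)–(H2).*

*(i) If $\mathcal L_\xi$ has an eigenvalue with positive real part for some $\xi>0$, then there is a cellular shock of period $L$ for every sufficiently large $L$.*

*(ii) If all imaginary eigenvalues of the operators $\mathcal L_\xi$, $\xi>0$, are algebraically simple, then the second hypothesis of Theorem 1.2 holds outside a discrete set of widths.*

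### 1.3. Discussion and open problems

We make no assumption on the multiplicity, crossing speed or resonance of the unstable eigenvalues, on normal form coefficients, or on one-dimensional stability.

Deducing a second flow from a priori bounds and the index of a basic flow is a classical idea; see Velte [V] for Taylor vortices. Our topological lemma is a version of the global Hopf principle of Alexander–Yorke, Chow–Mallet-Paret and Ize [AY, CM, I]. Global bifurcation on unbounded cylinders was developed for monotone fronts in [CWW].

The effective viscous flux and artificial mass diffusion come from the theory of Lions and Feireisl [L, FNP]. Our conservative form of that diffusion is as in [GP]. For bounded densities in steady planar flow, see [L, MP]. We also use relative entropy [Da] and a weight of Goodman's type [G].

The additional device here is an artificial relaxation of the conserved variables toward their transverse means. It preserves all averaged conservation laws and dissipates energy. It also shifts every transverse eigenvalue by the same amount, so that all unstable eigenvalues contribute to the degree with the same sign. The main analytic results, Propositions 3.1 and 4.2, allow both the relaxation rate and the transverse speed to tend to infinity.

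We do not prove that the waves are smooth, free of vacuum, or stable, and their least period may be $L/k$ with $k>1$. These questions remain open, as do the extensions to standing oscillations, heat-conducting or reacting flow, and three dimensions.

## 2. Energy estimates for an auxiliary system

For $z=(\sigma,c)\in[0,\infty)\times\mathbb R$, set $\mathcal Tf=\sigma\tilde f-c\,\partial_yf$. For small $\varepsilon>0$ consider
$$
\begin{aligned}
&\mathcal T\rho+\operatorname{div}J=0,\qquad J:=\rho u-\varepsilon\nabla\rho,\\
&\mathcal T(\rho u)+\operatorname{div}(J\otimes u-M(B))+\nabla p=\mathcal Du,\\
&\mathcal TB+\nabla^\perp(u\times B)=\kappa\Delta B,\qquad\operatorname{div}B=0.
\end{aligned}\tag{2.1}
$$
At $\varepsilon=\sigma=0$ this is the traveling-wave equation. A *layer* is a smooth solution of (2.1) with $\rho>0$ that converges exponentially, with all derivatives, to $U_\pm$ as $x\to\pm\infty$. Unless stated otherwise, constants are independent of the layer, of $z$, and of small $\varepsilon$.

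The operator $\mathcal T$ commutes with derivatives and with multiplication by functions of $x$. Moreover $\langle\mathcal Tf\rangle=0$, and for convex $\eta$,
$$
\langle D\eta(f)\cdot\mathcal Tf\rangle=\sigma\big\langle(D\eta(f)-D\eta(\langle f\rangle))\cdot\tilde f\big\rangle\ge0.\tag{2.2}
$$

**Lemma 2.1.** *For small $\varepsilon>0$ there are planar layers $\bar U^\varepsilon$, converging to $\bar U^0:=\bar U$ in $C_b^3$ as $\varepsilon\to0$. For some fixed $\alpha>0$,*
$$|\partial_x^j\bar U^\varepsilon|\le C\zeta\quad(1\le j\le3),\qquad\zeta(x):=\operatorname{sech}(\alpha x).$$
*In the planar ODE for (2.1), the end states are hyperbolic, their unstable dimensions differ by one, and $\bar U^\varepsilon$ is transversal.*

*Proof.* The planar ODE is (1.2), coupled to $\varepsilon\rho'=\rho u_1-m$. Near the closure of the orbit $\bar U$, the manifold $\rho=m/u_1$ is normally repelling. By Fenichel's theorem [Fe] it persists as a locally invariant graph containing $U_\pm$, of any prescribed finite smoothness in $(W,\varepsilon)$. The flow on this graph is a regular perturbation of (1.2), so the transversal connection persists with the stated bounds.

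Each end state gains one unstable direction. The component $n$ of a variational solution transverse to the graph satisfies $\varepsilon n'=(\bar u_1+O(\varepsilon))n$, so it vanishes if it is bounded. ∎

Averaging (2.1) in $y$ and integrating in $x$ gives, for every layer,
$$
\begin{gathered}
\langle J_1\rangle=m,\qquad\langle B_1\rangle=b,\qquad\langle u\times B\rangle-\kappa\langle B_2\rangle'=E,\\
\langle J_1u+pe_1-M(B)e_1\rangle-(\nu\langle u_1\rangle',\mu\langle u_2\rangle')=I.
\end{gathered}\tag{2.3}
$$
Define the energy flux
$$
\mathcal E(x)=\big\langle J_1(h+\tfrac12|u|^2)+B_2\,u\times B-\mu u\cdot u_x-(\nu-\mu)u_1\operatorname{div}u-\kappa B\cdot B_x\big\rangle .
$$
Multiply the equations in (2.1) by $h-\frac12|u|^2$, $u$ and $B$, respectively. Apply (2.2) to $P+\frac12\rho|u|^2+\frac12|B|^2$, which is convex in $(\rho,\rho u,B)$. The result is
$$
\mathcal E'+\big\langle\mu|\nabla u|^2+\kappa|\nabla B|^2+\varepsilon h'(\rho)|\nabla\rho|^2\big\rangle\le0.\tag{2.4}
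$$
In particular $\mathcal E_->\mathcal E_+$, and the total dissipation is at most $L(\mathcal E_--\mathcal E_+)$.

We next record identities for the effective viscous flux $F=\nu\operatorname{div}u-p$. Let $\mathcal Bf=\nabla\Delta^{-1}\tilde f$. Nonzero transverse frequencies have modulus at least $2\pi/L$. The Fourier transform therefore gives, for $w=e^{\theta|x-s|}$ and $0\le\theta\le\pi/L$,
$$
\|w\mathcal Bf\|+\|w\nabla\mathcal Bf\|\le C\|wf\|,\qquad\|w\mathcal B\operatorname{div}g\|\le C\|wg\|,\qquad\|w\mathcal T^*g\|=\|w\mathcal Tg\|.\tag{2.5}
$$
Let $a$ and $B^\flat$ be bounded planar vector fields with $a'\in L^2$. We have $\mathcal Du-\nabla p=\nabla F+\mu\nabla^\perp\operatorname{curl}u$ and $\mathcal T(\rho a)+\operatorname{div}(J\otimes a)=J_1a'$. Testing the momentum equation with $\mathcal Bf$, for exponentially decaying $f$, thus yields
$$
\begin{aligned}
\int\tilde Ff={}&\int\big(J\otimes(u-a)-M(B)+M(B^\flat)\big):\nabla\mathcal Bf\\
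&-\int\rho(u-a)\cdot\mathcal T^*\mathcal Bf-\int(J_1-m)\,a'\cdot\mathcal Bf .
\end{aligned}\tag{2.6}
$$
The planar terms $M(B^\flat)$ and $ma'$ contribute nothing, since $\langle\mathcal Bf\rangle=0$. By (2.3),
$$
\langle F\rangle=\langle J_1u_1-M_{11}(B)\rangle-I_1.\tag{2.7}
$$

**Proposition 2.2.** *Every layer satisfies, for $1<q<\gamma+1$,*
$$
\|\nabla(u,B)\|+\|(u,B)\|_{2,ul}+\|\rho\|_{\gamma+1,ul}\le C,\qquad\|J\|_{q,ul}\le C_q .
$$
*Moreover, $\int_{s-1<x<s+2}\rho\ge C^{-1}$ for every $s$.*

*Proof.* Let $0\le\phi(x)\le1$ be a translate of a fixed cutoff, equal to one on $(s,s+1)$ and supported in $(s-1,s+2)$. The gradient bounds follow from (2.4). Since $\langle B_1\rangle=b$, they also bound $\|B_1\|_{2,ul}$.

*Step 1: momentum flux.* Let $G=\sup_s\int_{Q_s}(\rho u_1^2+\rho^\gamma+B_2^2)$. By (2.4), the squared $H^1(Q_s)$ norm of $\max(\rho,1)^{\gamma/2}$ is at most $C(1+G+\varepsilon^{-1})$. Sobolev's inequality gives $\varepsilon\|\rho\|_{2,ul}\le C(1+\varepsilon G)$. By (2.3),
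$$
\int\phi\,(\rho u_1^2+p+\tfrac12B_2^2)=\int\phi\,(I_1+\tfrac12B_1^2+\nu\partial_xu_1)-\varepsilon\int\rho\,\partial_x(\phi u_1)\le C(1+\varepsilon G).
$$
Hence $G\le C$ and $\varepsilon\|\rho\|_{2,ul}\le C$ for small $\varepsilon$.

*Step 2: local means.* We have $\int\phi\rho u_1=m\int\phi-\varepsilon\int\phi'\rho\ge C^{-1}$. By Cauchy–Schwarz, $\int\phi\rho\ge C^{-1}$.

Let $u^s$ be the mean of $u$ on $Q_s$. On the support of $\phi$, $u-u^s$ is bounded in $H^1$, hence in every $L^q$ with $q<\infty$. The identity
$$u_1^s\int\phi\rho=\int\phi\rho u_1-\int\phi\rho(u_1-u_1^s)$$
bounds $u_1^s$. The second momentum component of (2.3) then gives
$$
mu_2^s\int\phi=-\int\phi\rho u_1(u_2-u_2^s)-\varepsilon\int\rho\,\partial_x\big(\phi(u_2-u_2^s)\big)+O(1)=O(1).
$$

*Step 3: mass flux.* The mean density satisfies $\varepsilon\langle\rho\rangle'=\langle\rho u_1\rangle-m$, while
$$
(\sigma-c\partial_y-\varepsilon\Delta)(\phi\tilde\rho)=-\operatorname{div}(\phi\,\widetilde{\rho u}+2\varepsilon\phi'\tilde\rho e_1)+\phi'\,\widetilde{\rho u_1}+\varepsilon\phi''\tilde\rho .
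$$
The last two terms have zero mean, so they are $y$-derivatives of functions obeying the same $L^q$ bounds. The symbols $\varepsilon\xi_j\xi_l/(\sigma-ic\xi_2+\varepsilon|\xi|^2)$ satisfy the Marcinkiewicz multiplier conditions uniformly in all parameters. Thus, for $1<q<t<\infty$,
$$
\|\rho u\|_{q,ul}+\|J\|_{q,ul}+\|J\otimes u\|_{q,ul}\le C_{q,t}(1+\|\rho\|_{t,ul}).\tag{2.8}
$$

*Step 4: pressure.* Put $N=1+\|\rho\|_{\gamma+1,ul}$, and take $a=B^\flat=0$ and $f=\phi\rho$ in (2.6). The mass equation gives
$$\mathcal Tf=-\operatorname{div}(\phi J)+\phi'J_1.\tag{2.9}$$
Since $\gamma+1>2$, (2.5) and (2.8) bound $\nabla\mathcal Bf$ and $\mathcal T^*\mathcal Bf$ by $CN$ in an exponentially weighted $L^2$ norm, uniformly in $z$. Together with (2.7), this gives $|\int\phi\rho F|\le CN^2$. Hence
$$\int\phi\rho p=\int\phi\rho(\nu\operatorname{div}u-F)\le CN^2.$$
Taking the supremum over $s$, we obtain $N^{\gamma+1}\le CN^2$, so $N\le C$. ∎

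**Lemma 2.3.** *For $z$ in a bounded set, $\rho$ is bounded in $L^\infty$, and $u,B,F$ are bounded uniformly locally in $W^{1,q}$ for every $q<\infty$. If $\varepsilon>0$ is also fixed, then $1/\rho$ and all derivatives of $U$ are uniformly bounded.*

*Proof.* Write the momentum equation as
$$
\nabla F+\mu\nabla^\perp\operatorname{curl}u=\mathcal T(\rho u)+\operatorname{div}(J\otimes u-M(B)).\tag{2.10}
$$
Take $n>1$, $t=n+\gamma$ and $N=1+\|\rho\|_{t,ul}$. For bounded $z$ and $1<q<t$, the right side is the divergence of a matrix whose uniformly local $L^q$ norm is at most $CN$. Interior elliptic estimates give the same bound for $F$ and $\operatorname{curl}u$.

Multiplying the mass equation by $n\phi\rho^{n-1}$ and using (2.2) gives
$$(n-1)\int\phi\rho^n\operatorname{div}u\le\int\rho^n(\phi'u_1+\varepsilon\phi'').$$
Substitute $\nu\operatorname{div}u=F+p$ and take $q=t/\gamma$. This gives $N^{n+\gamma}\le CN^{n+1}$. Thus $\rho,J,F$ and $\nabla u$ are bounded uniformly locally in every $L^q$. The induction equation gives the same for $\nabla B$.

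The right side of (2.10) also equals
$$-c\rho u_y+\sigma(\langle\rho\rangle u-\langle\rho u\rangle)+J\cdot\nabla u-\operatorname{div}M(B).$$
Hence $F$ is bounded uniformly locally in $W^{1,q}$, and so in $L^\infty$. If $\sup\rho>\max\rho_\pm$, the supremum is attained. At that point the mass equation gives $\operatorname{div}u\le0$, that is, $p(\rho)\le-F$. This bounds $\rho$.

For fixed $\varepsilon$, the higher bounds follow by elliptic regularity. Finally, $\rho$ is a positive supersolution for the operator $-\varepsilon\Delta+\operatorname{div}((u-ce_2)\,\cdot\,)+\sigma$. The weak Harnack inequality and the lower bound on local mass bound $\rho$ from below. ∎

## 3. Compactness of shock layers

We consider sequences of layers $U_n$ with parameters $(\varepsilon_n,z_n)$ in three regimes:

- **(A)** $\varepsilon_n=\varepsilon>0$ is fixed and $z_n\to z$;
- **(B)** $\varepsilon_n\to0$ and $z_n\to(0,c)$;
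- **(C)** $\varepsilon_n\to0$ and $|z_n|\to\infty$.

**Proposition 3.1.** *After translation in $x$ and passage to a subsequence, $U_n$ converges to a limit $U$ in the following sense. The fields $u_n,B_n$ converge weakly in $H^1_{loc}$, $\rho_n\to\rho$ in $L^q_{loc}$ for $q<\gamma+1$, and*
$$(\rho_n-\rho)(p(\rho_n)-p(\rho))\to0\quad\text{in }L^1_{loc}.\tag{3.1}$$
*The translates $U(\cdot+s,\cdot)$ tend to $U_\pm$ in $L^2_{loc}$ as $s\to\pm\infty$. Moreover:*

- *In case (A), $U_n\to U_\pm$ as $x\to\pm\infty$, with all derivatives, uniformly in $n$.*
- *In case (B), $U$ is a cellular shock of speed $c$ or a translate of $\bar U$.*
- *In case (C), $U$ is a translate of $\bar U$.*

*Proof.* Steps 1 and 2 establish local convergence for an arbitrary choice of translations. In case (A) this is immediate from Lemma 2.3, so they concern (B) and (C).

*Step 1: the effective flux.* By Proposition 2.2 we may assume that $(u_n,B_n)$ converges weakly in $H^1_{loc}$ and strongly in every $L^q_{loc}$, $q<\infty$. We may also assume that $\rho_n\rightharpoonup\rho$ in $L^{\gamma+1}_{loc}$. Then $J_n\rightharpoonup\rho u$. We claim that
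$$\int\phi(\rho_n-\rho)F_n\to0\qquad\text{for }\phi\in C_c^\infty(\mathbb R).\tag{3.2}$$
In case (B) this follows from Lemma 2.3.

In case (C), (2.1) bounds $\mathcal T_n(\rho_n,\rho_nu_n,B_n)$ in distributions. On each nonzero transverse mode, the symbol of $\mathcal T_n$ tends to infinity. Hence $\rho$, $\rho u$ and $B$ are planar. Since $\rho u_1=m$, we have $\rho>0$ almost everywhere, so $u$ is planar too.

Apply (2.6) to $U_n$ with $a=u$, $B^\flat=B$ and $f_n=\phi\rho_n$. The fields
$$J_n\otimes(u_n-u),\qquad\rho_n(u_n-u),\qquad M(B_n)-M(B)$$
are uniformly locally bounded in $L^2$ and tend to zero in $L^2_{loc}$. By (2.5) and (2.9), they are paired with functions bounded in an exponentially weighted $L^2$ space. Also $\tilde f_n\rightharpoonup0$, so $\mathcal Bf_n\to0$ in every $L^q_{loc}$, with uniformly exponential tails. This handles the last term of (2.6). Therefore $\int\phi\rho_n\tilde F_n\to0$.

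Since $\rho$ is planar, $\int\phi\rho\tilde F_n=0$. Finally,
$$\langle F_n\rangle=mu_1+\langle J_{n,1}(u_{n,1}-u_1)-M_{11}(B_n)\rangle-I_1$$
converges strongly in $L^2_{loc}$. This proves (3.2).

*Step 2: strong convergence of the density.* Multiplying the mass equation by $\phi(1+\log\rho_n)$, with $\phi\ge0$, gives
$$\int\phi\rho_n\operatorname{div}u_n\le\int\rho_n\log\rho_n\,(\phi'u_{n,1}+\varepsilon_n\phi'').$$
The limit satisfies $\operatorname{div}(\rho(u-ce_2))=0$, where we take $c=0$ in case (C). An $L^2_{loc}$ solution of a continuity equation with $H^1_{loc}$ velocity is renormalized [DL, L]. Hence
$$\int\phi\rho\operatorname{div}u=\int\phi'u_1\rho\log\rho .$$
Along a subsequence, let $d$ be the weak limit of $\rho_n\log\rho_n-\rho\log\rho$, and set $e(x)=\int_0^Ld\,u_1\,dy$. Let $\mathfrak m\ge0$ be the measure on $\mathbb R$ obtained as the limit of $\int_0^L(\rho_n-\rho)(p(\rho_n)-p(\rho))\,dy$. The last two displays and (3.2) give
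$$\nu e'\le-\mathfrak m .$$
Thus $e$ is monotone and uniformly locally integrable. It is therefore bounded, and $\mathfrak m$ is finite.

By (H0), for every $\eta>0$,
$$|s-t|\le\eta+C_\eta(s-t)(p(s)-p(t))\qquad(s,t\ge0).\tag{3.3}$$
Finiteness of $\mathfrak m$ now implies that $\limsup_n\|\rho_n-\rho\|_{L^1(Q_s)}\to0$ as $|s|\to\infty$. With the uniform $L^{\gamma+1}$ bound, this gives $\|d\|_{L^2(Q_s)}\to0$. Hence $e(\pm\infty)=0$, so $e=0$ and $\mathfrak m=0$. This proves (3.1), and (3.3) gives strong convergence of $\rho_n$.

We can now pass to the limit in (2.3), and in case (B) also in (2.1). The energy fluxes converge in distributions, since $J_1h=\rho u_1h-\varepsilon\partial_xP(\rho)$.

*Step 3: end states.* In all three cases, translate so that $\mathcal E_n(0)=\frac12(\mathcal E_-+\mathcal E_+)$, and let $U$ be a limit. Let $s_j\to+\infty$. Choose $n_j$ so large that $U_{n_j}$ is within $1/j$ of $U$ in $L^2(|x-s_j|<j)$. Apply the local convergence just proved to $U_{n_j}(\cdot+s_j,\cdot)$.

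The new limit has constant $u$ and $B$, because the gradients of the old limit are in $L^2(\Omega)$. Its density is constant too. In cases (A) and (B), the mass and momentum equations give $\nabla p=0$; in case (C), $\rho u_1=m$. By (2.3), the new limit is a rest point of (1.2). By (2.4), its energy flux lies between $\mathcal E_+$ and the midpoint value. Hence it equals $U_+$, by (H2). The same argument applies at $-\infty$.

In case (A), it follows that $\mathcal E_n(\pm R)$ is arbitrarily close to $\mathcal E_\pm$ when $R$ and then $n$ are large. By (2.4), every limit of $U_n(\cdot+s_n,\cdot)$ with $s_n\to\pm\infty$ has zero dissipation and energy flux $\mathcal E_\pm$. It is therefore $U_\pm$, which proves the uniform convergence.

In case (B), Lemma 2.3 supplies the regularity in Definition 1.1. Suppose finally that the limit in (B) or (C) is planar. Then $u_1\in H^1_{loc}(\mathbb R)\subset C^{1/2}_{loc}$ and $m/u_1=\rho\in L^{\gamma+1}_{loc}$, so $u_1$ never vanishes. Thus $U$ is a classical orbit of (1.2) from $U_-$ to $U_+$, and (H1) identifies it. ∎

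## 4. Isolation of the planar shock

In Sections 4 and 5, bars refer to $\bar U^\varepsilon$. Given a layer $U$ and $\delta>0$, put
$$(r,v,\beta)=\frac{U-\bar U}{\delta},\qquad\mathfrak p=\frac{p-\bar p}{\delta},\qquad j=\frac{J-\bar J}{\delta}=r\bar u+\rho v-\varepsilon\nabla r .$$
Subtracting the profile equations gives the exact system
$$
\begin{aligned}
&\mathcal Tr+\operatorname{div}j=0,\\
&\mathcal T(\rho v)+\operatorname{div}(J\otimes v)+j_1\bar u'+\nabla\mathfrak p=\mathcal Dv+\delta^{-1}\operatorname{div}(M(B)-M(\bar B)),\\
&\mathcal T\beta+\nabla^\perp(v\times B+\bar u\times\beta)=\kappa\Delta\beta .
\end{aligned}\tag{4.1}
$$
Write $f(\rho|\bar\rho)=f(\rho)-f(\bar\rho)-f'(\bar\rho)(\rho-\bar\rho)$, and let $\Phi(\rho)=\int_0^\rho\sqrt{h'}$. The values of $\bar\rho$ lie in a compact subset of $(0,\infty)$. Hence (H0) implies, for all $\rho\ge0$,
$$(\rho-\bar\rho)^2+|p(\rho|\bar\rho)|+|\Phi(\rho|\bar\rho)|\le C(\rho-\bar\rho)(p-\bar p).\tag{4.2}$$

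**Lemma 4.1.** *Every layer satisfies*
$$\|\nabla v\|^2+\|\nabla\beta\|^2\le C\int\zeta\,(r\mathfrak p+|v|^2+|\beta|^2).$$

*Proof.* By homogeneity, take $\delta=1$. Test the last two equations of (4.1) with $v$ and $\beta$. Use the mass equation in (2.1), and (2.2) for the convex function $\frac12\rho|v|^2+\frac12|\beta|^2$ of $(\rho,\rho v,\beta)$. Since $v\cdot\operatorname{div}M(B)=-(v\times B)\operatorname{curl}B$, the terms $(v\times B)\operatorname{curl}\beta$ cancel, leaving
$$
\mu\|\nabla v\|^2+\kappa\|\nabla\beta\|^2\le\int\Big(\mathfrak p\operatorname{div}v-j_1\bar u'\cdot v-\bar B_2'\,v\times\beta+\nabla\bar u:M(\beta)\Big).\tag{4.3}
$$
Testing the mass equation with $h-\bar h$ gives $0\ge-\int J\cdot\nabla(h-\bar h)$. The profile satisfies $\bar u_1\bar h_x=\varepsilon h'(\bar\rho)\bar\rho_{xx}-p'(\bar\rho)\bar u_1'$. The inequality therefore reads
$$
0\ge\int\Big(\mathfrak p\operatorname{div}v+\bar u_1'\,p(\rho|\bar\rho)+rv_1\bar h_x\Big)+\varepsilon\int\Big(\nabla(h-\bar h)\cdot\nabla\rho+h'(\bar\rho)\bar\rho_{xx}r\Big).
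$$
Using $\nabla h\cdot\nabla\rho=|\nabla\Phi|^2$ and $\bar h_{xx}+h'(\bar\rho)\bar\rho_{xx}=2\Phi'(\bar\rho)\bar\Phi_{xx}$, we find that the last integral equals
$$\int\Big(|\nabla(\Phi-\bar\Phi)|^2-2\bar\Phi_{xx}\Phi(\rho|\bar\rho)\Big).$$
By (4.2), it follows that $\int\mathfrak p\operatorname{div}v\le C\int\zeta(r\mathfrak p+|v|^2)$.

In the term of (4.3) containing $j_1$, integrate $\varepsilon r_x$ by parts. That term is then at most $C\int\zeta(|r||v|+|r||\nabla v|+\rho|v|^2)$. Finally, the bound on $\|\rho\|_{2,ul}$ and interpolation on unit cells give
$$\int\zeta\rho|v|^2\le\eta\|\nabla v\|^2+C_\eta\int\zeta|v|^2$$
for every $\eta>0$. Young's inequality completes the proof. ∎

**Proposition 4.2.** *In case (B) or (C), suppose that the limit in Proposition 3.1 is planar and that no $U_n$ is a translate of $\bar U^{\varepsilon_n}$. Then case (B) holds, and $-ic\xi$ is an eigenvalue of $\mathcal L_\xi$ for some $\xi\in\Xi$.*

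*Proof.* Suppose that the conclusion fails.

*Step 1: normalization.* Translate so that the limit is $\bar U^0$. Some component of $\bar W^0$ has nonzero derivative at $x=0$, and $\langle W_n\rangle\to\bar W^0$ locally uniformly. After further translations tending to zero, that component of $\langle W_n\rangle-\bar W^{\varepsilon_n}$ vanishes at $x=0$.

Let $\chi=\operatorname{sech}(\theta x)$, where $0<\theta\le\min(\alpha/2,\pi/L)$ is a constant specified in Step 4. Choose $\delta_n>0$ so that
$$\int\chi\,(r_n\mathfrak p_n+|v_n|^2+|\beta_n|^2)=1.\tag{4.4}$$
By (3.1) and Proposition 2.2, $\delta_n\to0$. By Lemma 4.1, $\nabla(v_n,\beta_n)$ is bounded in $L^2(\Omega)$. Hence
$$\|(v_n,\beta_n)\|_{H^1(Q_s)}\le C(1+|s|)^{1/2}.\tag{4.5}$$
Thus $\sqrt\chi\,r_n$ and $\sqrt\chi\,\rho_nv_n$ are bounded in $L^2$. Testing the first equation of (4.1) with $\varepsilon_n\chi r_n$ bounds $\varepsilon_n\sqrt\chi\,\nabla r_n$ in $L^2$. So $\sqrt\chi\,j_n$ is bounded there as well.

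*Step 2: the weak limit vanishes.* Pass to a weak limit $V=(r,v,\beta)$. By (4.2) and (4.4),
$$\mathfrak p_n-p'(\bar\rho)r_n=O(\delta_n)\quad\text{in }L^1_{loc}.$$
The other nonlinear terms in (4.1) converge because $v_n$ and $\beta_n$ converge strongly in every $L^q_{loc}$.

Subtract the relations (2.3) for $U_n$ and $\bar U^{\varepsilon_n}$, and divide by $\delta_n$. In the limit, $\langle V\rangle$ solves the variational equation of (1.2), with $\langle\beta_1\rangle=0$ and $\bar u_1\langle r\rangle+\bar\rho\langle v_1\rangle=0$. The derivative of $\langle(v,\beta_2)\rangle$ is in $L^2$, and the coefficient matrix is invertible at $\pm\infty$. So this solution decays. By (H1) and the normalization at $x=0$, it is zero.

In case (C), the nonzero modes of $V$ vanish because $\mathcal T_n(r_n,\rho_nv_n,\beta_n)$ is bounded in distributions.

In case (B), the mode $V_\xi$, $\xi\in\Xi$, solves $\mathcal L_\xi V_\xi=-ic\xi V_\xi$ in distributions. We know that $v_\xi,\beta_\xi\in H^1(\mathbb R)$ and $\zeta r_\xi\in L^2(\mathbb R)$. The $y$-momentum equation contains $i\xi p'(\bar\rho)r_\xi$, and so gives $r_\xi\in H^{-1}(\mathbb R)$. The mass equation then gives $(\bar u_1r_\xi)'\in H^{-1}(\mathbb R)$, whence $r_\xi\in L^2(\mathbb R)$. By our supposition, $V_\xi=0$.

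Thus $V=0$ in both cases. By (4.5) and Proposition 2.2,
$$\sqrt\chi\,(1+\rho_n+|J_n|+|B_n|)(|v_n|+|\beta_n|)\to0\quad\text{in }L^2.\tag{4.6}$$
To contradict (4.4), it remains to prove that $\int\chi r_n\mathfrak p_n\to0$. We now drop the index $n$.

*Step 3: the effective flux.* Use (2.6), divided by $\delta$, with $a=\bar u$, $B^\flat=\bar B$ and $f=\chi r$. Since $\mathcal Tf=-\operatorname{div}(\chi j)+\chi'j_1$, (2.5) bounds
$$\chi^{-1/2}\big(\mathcal Bf,\ \nabla\mathcal Bf,\ \mathcal T^*\mathcal Bf\big)$$
in $L^2$. The first two integrals in (2.6) tend to zero by (4.6). So does the third, because $|\bar u'|\le C\chi^2$ and $\mathcal Bf\to0$ in $L^2_{loc}$.

By (2.7), $\delta^{-1}\langle F-\bar F\rangle=\langle J_1v_1-\delta^{-1}(M_{11}(B)-M_{11}(\bar B))\rangle$. This tends to zero in $L^2(\chi\,dx)$. We conclude that
$$\int\chi r\mathfrak p=\nu\int\chi r\operatorname{div}v+o(1).\tag{4.7}$$

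*Step 4: transport of the density.* Put $\varrho=\rho/\bar\rho$ and $H=\varrho\log\varrho-\varrho+1$. Then
$$0\le H\le(\varrho-1)^2,\qquad J=\varrho\bar J+\delta\bar\rho\varrho v-\varepsilon\bar\rho\nabla\varrho .$$
Test the mass equation in (2.1) with $\chi\log\varrho$. Use $\operatorname{div}\bar J=0$ and $\bar J_1=m$, and discard the nonnegative contributions of $\mathcal T$ and of $\varepsilon\chi\bar\rho|\nabla\varrho|^2/\varrho$. This gives
$$
\delta^2\int\chi\,\frac r{\bar\rho}\operatorname{div}(\bar\rho v)\le\int H\big(m\chi'+\varepsilon(\bar\rho\chi')'+\delta\bar\rho v_1\chi'\big).
$$
Divide by $\delta^2$. The $\varepsilon$ term tends to zero. The last term is at most $C\int\chi|r||\rho-\bar\rho||v|$, which tends to zero by (4.6). Since $|\chi'|\le\theta\chi$, (4.7) and (4.2) yield
$$\int\chi r\mathfrak p\le\nu m\theta\int\chi\frac{r^2}{\bar\rho^2}+o(1)\le C_0\theta\int\chi r\mathfrak p+o(1).$$
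The constant $C_0$ is independent of $\theta$ and of the sequence. Choosing $\theta<1/C_0$ at the outset gives the contradiction. ∎

**Corollary 4.3.** *For small $\varepsilon>0$, every planar layer is a translate of $\bar U^\varepsilon$.*

*Proof.* A planar layer solves (2.1) for every $z$. A sequence of counterexamples could therefore be placed in case (C), contrary to Proposition 4.2. ∎

## 5. Reduction to a fixed point problem

### 5.1. Spectra

Let $\mathcal L^\varepsilon$, $\varepsilon\ge0$, be the operator defined by the linear system
$$
\begin{aligned}
&r_t+\operatorname{div}j=0,\qquad j=r\bar u+\bar\rho v-\varepsilon\nabla r,\\
&\bar\rho v_t+\bar J\cdot\nabla v+j_1\bar u'+\nabla(p'(\bar\rho)r)=\mathcal Dv+\operatorname{div}(DM(\bar B)\beta),\\
&\beta_t+\nabla^\perp(v\times\bar B+\bar u\times\beta)=\kappa\Delta\beta,\qquad\operatorname{div}\beta=0.
\end{aligned}\tag{5.1}
$$
Its Fourier components $\mathcal L^\varepsilon_\xi$ have their maximal domains in $L^2$, and $\mathcal L^0_\xi=\mathcal L_\xi$. Since $\inf\bar u_1>0$, the equations show that these domains have regularity $H^2$ for $\varepsilon>0$, and $H^1\times H^2\times H^2$ for $\varepsilon=0$.

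The first-order part of (5.1) is symmetrized by the inner products
$$(V,V)_\omega=\int\omega\,\big(h'(\bar\rho)|r|^2+\bar\rho|v|^2+|\beta|^2\big).$$
To see this, write the principal magnetic couplings as $\bar B\cdot\nabla\beta-\nabla(\bar B\cdot\beta)$ and $\bar B\cdot\nabla v-\bar B\operatorname{div}v$. All derivatives of the coefficients are $O(\zeta)$. Integration by parts gives
$$\operatorname{Re}(\mathcal L^\varepsilon V,V)_1+c_0\big(\varepsilon\|\nabla r\|^2+\|\nabla(v,\beta)\|^2\big)\le C\int\zeta|V|^2.\tag{5.2}$$
Now take $\omega=\exp(-\Lambda\int_{-\infty}^x\zeta)$. Transport of $r$ produces the additional term $-\frac\Lambda2\int\omega\zeta\bar u_1h'(\bar\rho)|r|^2$. For $\Lambda$ large and then $\varepsilon$ small, it absorbs the other terms in $r$, by Young's inequality. Thus
$$\operatorname{Re}(\mathcal L^\varepsilon V,V)_\omega+c_0\Big(\|\nabla(v,\beta)\|^2+\int\zeta|r|^2\Big)\le C\int\zeta|(v,\beta)|^2.\tag{5.3}$$
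Both estimates hold for each $\mathcal L^\varepsilon_\xi$, with $\nabla=(\partial_x,i\xi)$.

**Lemma 5.1.** *Let $\xi>0$ and let $\varepsilon\ge0$ be small.*

*(i) Eigenvalues of $\mathcal L^\varepsilon_\xi$ with $\operatorname{Re}\lambda\ge0$ satisfy $\operatorname{Re}\lambda+\xi\le C$. If $\varepsilon=0$, then also $|\lambda|\le C$.*

*(ii) The spectrum in $\operatorname{Re}\lambda>0$ consists of isolated eigenvalues of finite multiplicity.*

*(iii) Let $R\subset\{\operatorname{Re}\lambda>0\}$ be a compact rectangle with no eigenvalue of $\mathcal L_\xi$ on its boundary. For small $\varepsilon$, $\mathcal L^\varepsilon_\xi$ has no eigenvalue on $\partial R$, and has the same total algebraic multiplicity in $R$ as $\mathcal L_\xi$.*

*Proof.* (i) For an eigenfunction put $N=\int\zeta|(v,\beta)|^2$. Estimate (5.3) shows that $N>0$ and gives the first bound. For $\varepsilon=0$, pair the last two equations with $\zeta(v,\beta)$, integrate by parts and use (5.3) again. This gives $|\lambda|N\le CN$.

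(ii) Estimate (5.3) and Rellich's theorem imply the following, whenever $\inf_n\operatorname{Re}\lambda_n>0$:
$$V_n\rightharpoonup0\ \text{ and }\ (\lambda_n-\mathcal L_\xi^{\varepsilon_n})V_n\to0\ \text{ in }L^2\quad\Longrightarrow\quad V_n\to0\ \text{ in }L^2.\tag{5.4}$$
For fixed $\varepsilon$, this shows that $\lambda-\mathcal L^\varepsilon_\xi$ is semi-Fredholm in $\operatorname{Re}\lambda>0$. It is invertible for large real $\lambda$. For $\varepsilon>0$ this follows from (5.2) and Lax–Milgram, and for $\varepsilon=0$ from (5.2) and a weak limit. Constancy of the index and the analytic Fredholm theorem prove (ii).

(iii) For small $\varepsilon$ the resolvents exist and are uniformly bounded on $\partial R$. Otherwise there would be unit vectors with $(\lambda_n-\mathcal L_\xi^{\varepsilon_n})V_n\to0$, $\lambda_n\in\partial R$ and $\varepsilon_n\to0$. Every weak limit is zero by the assumption on $\partial R$, contrary to (5.4).

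Since $\mathcal L^\varepsilon_\xi V\to\mathcal L_\xi V$ for $V\in H^2$, the resolvents converge strongly. So do the spectral projections, $\Pi_\varepsilon\to\Pi_0$. Hence $\operatorname{rank}\Pi_\varepsilon\ge d:=\operatorname{rank}\Pi_0$ for small $\varepsilon$.

Suppose that the inequality is strict along a sequence. In a $(d+1)$-dimensional invariant subspace of $\operatorname{ran}\Pi_\varepsilon$, choose a unit vector $V_\varepsilon\perp\operatorname{ran}\Pi_0$. Then
$$\prod_{l=0}^d(\lambda_l^\varepsilon-\mathcal L_\xi^\varepsilon)V_\varepsilon=0,\qquad\lambda_l^\varepsilon\in R.$$
All partial products are bounded in $L^2$, because the contour formula bounds $\mathcal L^\varepsilon_\xi\Pi_\varepsilon$. Any weak limit of $V_\varepsilon$ thus lies in $\operatorname{ran}\Pi_0$, and so vanishes. The partial products then tend weakly to zero too. Applying (5.4) one factor at a time gives $V_\varepsilon\to0$, a contradiction. ∎

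### 5.2. The nonlinear map

Fix a small $\varepsilon>0$ and a compact rectangle $Z\subset\{\sigma>0\}$. For $\eta>0$ let
$$\hat X=\{V=(r,v,\beta):\cosh(\eta x)V\in H^{5/2}\times H^2\times H^2,\ \operatorname{div}\beta=0\},\qquad X=\Big\{V\in\hat X:\int r=0\Big\}.$$
Translation in $y$ is an isometric action of $S^1$ on $X$. Let $X_0$ be the planar subspace. For $k\ge1$, let $X_k$ consist of the fields $\operatorname{Re}(e^{i\xi_ky}V(x))$, where $\xi_k=2\pi k/L$. We regard $X_k$ as a complex space on which $S^1$ acts with weight $k$.

**Lemma 5.2.** *For small $\eta$ there are a bounded invariant open set $O\subset X$ containing $0$ and a continuous compact equivariant map $\mathcal G:Z\times\overline O\to X$ with the following properties.*

*(a) $\mathcal G(z,V)=K(z)V+O(\|V\|_X^2)$, with $K(z)$ compact and continuous in $z$. On $X_0$, $K(z)=0$. On $X_k$, it is complex linear and holomorphic in $\sigma-ic\xi_k$.*

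*(b) There is no fixed point on $\partial O$, and the only fixed point in $X_0$ is $0$.*

*(c) $\mathrm{Id}-K(z)$ fails to be invertible on $X_k$ exactly when $\sigma-ic\xi_k$ is an eigenvalue of $\mathcal L^\varepsilon_{\xi_k}$.*

*(d) Each nonzero fixed point $V$ gives a nonplanar layer $\bar U^\varepsilon+V$.*

*Proof.* Put $U=\bar U^\varepsilon+V$. Impose the integrated relations (2.3), together with the part of (2.1) having zero transverse mean. In the latter, subtract $\bar u$ times the mass equation from the momentum equation and divide by $\bar\rho$. The problem becomes
$$\mathcal A(z)V=\mathcal N(z,V),\qquad\mathcal A(z)=\mathcal A_0\oplus(\sigma-c\partial_y-\mathcal L^\varepsilon),$$
where $\mathcal A_0$ is the variational operator of the planar ODE. The target space $Y$ has the same weight as $X$. Its regularity is $H^{3/2}\times(H^1)^3$ on the means, and $H^{1/2}\times L^2\times L^2$ on the other modes, with divergence-free last component.

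An ODE operator with hyperbolic limits is Fredholm, with index equal to the difference of the unstable dimensions [Pa]. By Lemma 2.1, $\mathcal A_0$ has index one and kernel spanned by $\bar U'$, for small $\eta$. Since $\int\bar\rho'\ne0$, it is an isomorphism from $X_0$ onto its target.

Define $\mathcal C=0$ on the means. On the other modes, let $\mathcal CV$ be $\Lambda\zeta V$, with the magnetic component orthogonally projected onto divergence-free fields. This operator is compact from $X$ to $Y$. For large $\Lambda$, (5.2), Lax–Milgram and elliptic regularity show that $\sigma-c\partial_y-\mathcal L^\varepsilon+\mathcal C$ is invertible without weights, for all $z\in Z$. Write $\beta=\nabla^\perp A$ and conjugate by $\cosh(\eta x)$. This changes the operator by $O(\eta)$, so invertibility persists for small $\eta<\alpha$. Set
$$\mathcal G(z,V)=(\mathcal A(z)+\mathcal C)^{-1}(\mathcal CV+\mathcal N(z,V)).$$

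On bounded sets where $\bar\rho+r$ is bounded away from zero, $\mathcal N$ is quadratically bounded with weight $\cosh(2\eta x)$ and with half a derivative more than $Y$ requires. Indeed, its least regular terms are $\operatorname{div}(rv)\in H^1$ in the mass equation and $\varepsilon\operatorname{div}(\nabla r\otimes v)\in H^{1/2}$ in the momentum equation. Thus $\mathcal G$ is compact on such sets, and (a) follows. An $L^2$ eigenfunction satisfies $V=(\mathcal A+\mathcal C)^{-1}\mathcal CV$, so it belongs to $X$. This gives (c).

By elliptic regularity, fixed points with positive density give layers. Corollary 4.3 and the constraint $\int r=0$ show that the only planar one is $V=0$. It remains to prove that the set of all such fixed points $(z,V)$ is compact.

Given a sequence of them, case (A) of Proposition 3.1 provides a subsequence and shifts $s_n$ for which
$$\hat V_n=U_n(\cdot+s_n,\cdot)-\bar U^\varepsilon\in\hat X$$
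tends to zero at infinity, with all derivatives, uniformly in $n$. The Fredholm property gives, uniformly on $Z$,
$$\|\hat V\|_{\hat X}\le C\|\mathcal A(z)\hat V\|_Y+C\|\zeta\hat V\|.$$
Since $\mathcal N$ is quadratic and local in $x$, splitting at $|x|=R$ and using Lemma 2.3 gives
$$\|\mathcal N(z_n,\hat V_n)\|_Y\le o(1)\|\hat V_n\|_{\hat X}+C_R\qquad(R\to\infty).$$
Hence $\hat V_n$ is bounded in $\hat X$. Since $\int\hat r_n=s_nL(\rho_+-\rho_-)$, the shifts are bounded, and so $V_n$ is bounded in $X$. Lemma 2.3 bounds the densities from below. Compactness of $\mathcal G$ now gives a convergent subsequence.

We may therefore take $O=\{\|V\|_X<R,\ \inf(\bar\rho+r)>1/R\}$ with $R$ large. ∎

## 6. Proof of the main results

We use the following topological fact, proved in Appendix A.

**Lemma 6.1.** *Let $\mathcal G$ be a compact equivariant map satisfying (a) and (b) of Lemma 5.2. Suppose that $\mathrm{Id}-K(z)$ is invertible for all $z\in\partial Z$, but not for all $z\in Z$. Then $\mathcal G(z,\cdot)$ has a nonzero fixed point for some $z\in\partial Z$.*

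*Proof of Theorem 1.2.* Let $\lambda_0$ be an unstable eigenvalue of $\mathcal L_{\xi_k}$, and let $\varepsilon_n\to0$. By Lemma 5.1(iii), $\mathcal L_{\xi_k}^{\varepsilon_n}$ has an eigenvalue $\lambda_n\to\lambda_0$. By Lemma 5.1(i) and (ii), we can choose rectangles
$$Z_n=[s_n,R_n]\times[-R_n,R_n],\qquad s_n\downarrow0,\quad R_n\to\infty,$$
such that $\sigma-ic\xi$ is never an eigenvalue of $\mathcal L^{\varepsilon_n}_\xi$ for $(\sigma,c)\in\partial Z_n$ and $\xi\in\Xi$. For large $n$, $Z_n$ contains the point at which $\sigma-ic\xi_k=\lambda_n$.

Lemmas 5.2 and 6.1 provide nonplanar layers $U_n$ with $z_n\in\partial Z_n$. A subsequence falls under case (B) or (C). There are no imaginary eigenvalues, so Proposition 4.2 shows that its limit is not planar. By Proposition 3.1, case (B) holds and the limit is a cellular shock. ∎

*Proof of Theorem 1.3.* Set $c=0$. The reflection $y\mapsto-y$, $(u_2,B_2)\mapsto-(u_2,B_2)$ preserves (2.1). It fixes $\bar U^\varepsilon$, by Corollary 4.3, and so commutes with $\mathcal G$. Restrict $\mathcal G$ to the symmetric fields. These form a real form of each $X_k$, on which $\mathcal L^\varepsilon_{\xi_k}$ is a real operator. Its nonreal eigenvalues therefore occur in conjugate pairs.

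Take $s_n\downarrow0$ below all positive eigenvalues of the $\mathcal L_\xi$, $\xi\in\Xi$. Take $R_n\to\infty$ above the bound in Lemma 5.1(i). Apply Lemma 5.1(iii), for the finitely many relevant $\xi$, to a thin rectangle around $[s_n,R_n]$ that is symmetric about the real axis. For $\varepsilon_n\to0$ sufficiently fast, the operators $\mathcal L^{\varepsilon_n}_\xi$ have in total an odd number of real eigenvalues in $(s_n,R_n)$, and none at the endpoints.

When $\sigma$ crosses an eigenvalue of total algebraic multiplicity $d$, the Leray–Schauder index of $V=0$ changes by the factor $(-1)^d$. Indeed, if $\Pi$ is the spectral projection, then
$$\sigma-\mathcal L^\varepsilon=(\sigma-\mathcal L^\varepsilon+\Pi)\big(\mathrm{Id}-(\sigma-\mathcal L^\varepsilon+\Pi)^{-1}\Pi\big).$$
The first factor is locally invertible, and the determinant of the second vanishes to order $d$.

The indices at $s_n$ and $R_n$ therefore differ, whereas the degree on $O$ is independent of $\sigma$. So there is a symmetric nonplanar layer with $z_n=(s_n,0)$ or $z_n=(R_n,0)$. Propositions 3.1 and 4.2 finish the proof as before, since the only possible neutral eigenvalue is now $0$. The discreteness assertion is proved next. ∎

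*Proof of Corollary 1.4 and of discreteness in Theorem 1.3.* Write $\beta=\nabla^\perp A$. Since $\inf\bar u_1>0$, the eigenvalue equation for $\mathcal L_\xi$ becomes a first-order ODE, analytic in $(\lambda,\xi)$, with exponentially convergent coefficients. For $\xi>0$ and $\operatorname{Re}\lambda\ge0$, its limiting matrices are hyperbolic. Indeed, for a plane wave at a constant state, the energy identity forces $v=\beta=0$, and then $r=0$.

Near each such $(\lambda,\xi)$, the eigenvalues are therefore the zeros, with multiplicity, of an analytic Evans function $D(\lambda,\xi)$; see [Z]. By Lemma 5.1, $D(\cdot,\xi)\not\equiv0$, and the zeros with $\operatorname{Re}\lambda\ge0$ form a bounded set. In particular, by analytic continuation in $\xi$, the zeros of $D(0,\cdot)$ cannot accumulate in $(0,\infty)$. This proves the discreteness in Theorem 1.3.

Let $S$ be the bounded set of $\xi>0$ for which $\mathcal L_\xi$ has an imaginary eigenvalue. Suppose that $S$ has a positive accumulation point, and let $\xi^\sharp$ be the largest one. Then some irreducible germ $\Gamma$ of $\{D=0\}$, at a point $(i\tau,\xi^\sharp)$, contains a sequence of distinct points of $i\mathbb R\times\mathbb R$ tending to that point. The germ $\Gamma$ meets its image under $(\lambda,\xi)\mapsto(-\bar\lambda,\bar\xi)$ in a nonisolated set, so the two coincide. For real $\xi$ near $\xi^\sharp$, the roots on $\Gamma$ are thus symmetric about $i\mathbb R$.

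If $i\tau$ is simple, the single root stays imaginary for $\xi>\xi^\sharp$. This contradicts maximality and proves (ii).

For (i), let $\xi_*$ be the supremum of the nonempty, bounded, open set of unstable wave numbers. If $\xi^\sharp\ge\xi_*$, the roots on $\Gamma$ for $\xi>\xi^\sharp$ have no positive real part. By symmetry they are imaginary, again contradicting maximality. Hence $S\cap[\xi_*-\delta,\infty)$ is finite for some $\delta>0$.

We can thus choose an open interval of unstable wave numbers, none of whose positive integer multiples lies in $S$. Theorem 1.2 applies to each corresponding period. Every sufficiently large $L$ is an integer multiple of one of these periods. ∎

## 7. Gas dynamics and parallel MHD

**Proposition 7.1.** *Let $p=a\rho^\gamma$ with $\gamma>1$. Consider a gas-dynamical shock with $u_\pm=(w_\pm,0)$ and $w_->w_+>0$, together with the field $B_\pm=(b,0)$. If $b^2<mw_+$ (the fast case) or $b^2>mw_-$ (the slow case), then (H0)–(H2) hold.*

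*Proof.* We may take $b\ge0$. System (1.2) reads
$$\nu u_1'=g(u_1)+\tfrac12B_2^2,\qquad\mu u_2'=mu_2-bB_2,\qquad\kappa B_2'=u_1B_2-bu_2,$$
where $g$ is strictly convex with zeros $w_\pm$. A rest point with $B_2\ne0$ would have $mu_1=b^2$ and $w_+<u_1<w_-$, which is impossible. This proves (H2).

We have $g'(w_-)>0>g'(w_+)$. The $(u_2,B_2)$ block has positive trace, and its determinant has the same nonzero sign at both ends. This gives hyperbolicity and the dimension count.

It remains to show that the last two equations have no nonzero decaying solution when $u_1>0$ tends to $w_\pm$. This gives both uniqueness and transversality, since the scalar equation $\nu u_1'=g(u_1)$ has both properties.

If $u_2B_2<0$ at some point, then $|u_2|$ and $|B_2|$ increase from there on. So a nonzero decaying solution satisfies $u_2,B_2\ge0$ everywhere, up to an overall sign. The function $N=b\mu u_2+m\kappa B_2\ge0$ tends to zero at both ends and satisfies $N'=(mu_1-b^2)B_2$. It is nondecreasing near $+\infty$ in the fast case, and nonincreasing near $-\infty$ in the slow case. Hence $N$ vanishes on a half-line. The equations and the decay then force $u_2=B_2=0$. ∎

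**Example 7.2 (slow shocks).** For a slow parallel shock with $|b|$ sufficiently large, the inviscid Lopatinski determinant has a root with positive real part. This is due to Freistühler and Trakhinin [FT]; see [BMZ] for all $\gamma$. Such a root produces an unstable eigenvalue of $\mathcal L_\xi$ for small $\xi>0$; see [ZS, Z], and [BMZ] for the divergence constraint. By Corollary 1.4, *these shocks have cellular counterparts in every sufficiently wide channel.*

The computations in [BMZ] suggest a more precise spectral picture. There is one critical real eigenvalue, positive for $0<\xi<\xi_*$ and zero at $\xi_*$, and there are no other transverse eigenvalues with $\operatorname{Re}\lambda\ge0$. Put $L_*=2\pi/\xi_*$. Whenever this picture holds, Theorem 1.3 applies to all $L\in(L_*,2L_*)$. Taking integer multiples, it gives a steady symmetric cellular shock for every unstable width $L>L_*$, with the possible exception of $L=2L_*$.

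For $b=0$ the theorems apply equally, but we do not claim here that any particular gas-dynamical shock is unstable.

## Appendix A. The degree computation

We prove Lemma 6.1; compare [I]. Suppose that $0$ is the only fixed point for $z\in\partial Z$.

### A.1. Reduction to finite dimensions

Choose $z_*\in Z$, $k\ge1$ and $0\ne V_*\in X_k$ with $K(z_*)V_*=V_*$. Take finite-rank equivariant orthogonal projections $\Pi$, tending strongly to the identity, whose ranges contain $V_*$. By compactness, $\Pi\mathcal G\to\mathcal G$ uniformly, and $\Pi K(z)\to K(z)$ in norm, uniformly on $Z$.

Consider the closed set where $z\in\partial Z$, or $V\in X_0$, or $V\in\partial O$. On this set, $\|V-\Pi\mathcal G\|_X\ge c_0\|V\|_X$ for small $V$ and all sufficiently large $\Pi$, by invertibility of the linear part. Away from $V=0$, compactness bounds $\|V-\mathcal G\|_X$ from below on the same set. Hence, for large $\Pi$, the map $\Pi\mathcal G$ on $\operatorname{ran}\Pi$ satisfies all our assumptions.

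We may thus assume that $X=\mathbb R^a\times\mathbb C^n$, with positive weights $k_1,\dots,k_n$ on the complex coordinates. Set $f(z,V)=V-\mathcal G(z,V)$. Its linear part is $\mathrm{Id}\oplus A(z)$, where $A(z)$ has one block for each weight. Orient $Z$ by $\sigma-ic$. By holomorphy, each block determinant has nonnegative winding number along $\partial Z$. At least one winding number is positive, because of $V_*$.

### A.2. An Euler number

For $v\in\mathbb R^a$ and $w\in\mathbb C^n\setminus\{0\}$, put $V(v,w)=(v,w_1^{k_1},\dots,w_n^{k_n})$. The circle acts freely by $w\mapsto e^{i\vartheta}w$, and $V(v,w)$ is equivariant. The quotient
$$\mathcal M=\{(z,v,w):z\in Z,\ V(v,w)\in O\}/S^1$$
is an open subset of $Z\times\mathbb R^a\times(0,\infty)\times\mathbb{CP}^{n-1}$. It is oriented and has dimension $a+2n+1$. For $t>0$, the map
$$(z,v,w)\mapsto\big(f(z,V),\,|V|-t\big)$$
defines a section of an oriented vector bundle of the same rank over $\mathcal M$.

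For $t$ in a compact subset of $(0,\infty)$, the zeros of this section stay in a compact subset of the interior of $\mathcal M$. This is because $f$ has no zero with $V\ne0$ and with $z\in\partial Z$, $V\in X_0$ or $V\in\partial O$. The algebraic number of zeros is therefore independent of $t$. It is zero, since $O$ is bounded.

For small $t$, the linear homotopy from $f$ to $\mathrm{Id}\oplus A(z)$ preserves this number. We may then deform $A$ through block matrices invertible on $\partial Z$. Loops in $GL_l(\mathbb C)$ are classified by the winding number of the determinant. So we may take $A$ diagonal, with entries polynomial in $\sigma-ic$, whose zeros are simple, distinct and interior to $Z$. There is at least one such zero.

Each zero of the $l$-th entry gives exactly one zero of the section. At that point $v=0$, $w_j=0$ for $j\ne l$, and $|w_l|^{k_l}=t$. In the slice $w_l>0$, its local degree is $\prod_{j\ne l}k_j$, up to an overall sign. The sign is the same for every $l$, because the affine charts of $\mathbb{CP}^{n-1}$ have compatible complex orientations. The total is therefore nonzero, a contradiction. ∎
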